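\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Mahler's inequality for the volume product of convex bodies symmetric about a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

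\begin{abstract}
We extend the symmetric Mahler inequality from bodies with a center of symmetry to bodies with an axis of symmetry. If a convex body in $\R^n$ is invariant under the reflection in a line, then its volume product is at least that of a join of two Hanner polytopes of dimensions $\lfloor (n-1)/2\rfloor$ and $\lceil (n-1)/2\rceil$, and these joins are the only minimizers. For the reflection in a subspace of any dimension $d$, we determine the minimum up to the factor $12^{(d+1)/2}$, which does not depend on $n$. The proofs use the recent solutions of Mahler's two conjectures and a new, sharp reverse form of the Meyer--Pajor inequality for Steiner symmetrization.
\end{abstract}

\section{Introduction}

\subsection{The volume product and reflections in subspaces}

Let $K\subset\R^n$ be a convex body and $|K|$ its volume. When the origin $O$ lies in $\interior K$, we write $K^\circ=\{y;\ x\cdot y\le1\text{ for all }x\in K\}$. The \emph{volume product}
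\[
\PP(K):=\min_{z\in\interior K}|K|\,|(K-z)^\circ|
\]
is unchanged by invertible affine maps. The minimizing $z$, the \emph{Santal\'o point}, is unique, so every affine symmetry of $K$ fixes it.

Mahler \cite{Ma} conjectured that $\PP(K)\ge4^n/n!$ for centrally symmetric $K$. Iriyeh and Shibata \cite{IS1} proved this for $n=3$, together with the equality case (see also \cite{FHMRZ}), and Chen, Li, Xi and Xu \cite{CLXX} treated three dimensional bodies without symmetry. Two recent preprints of OpenAI settle both problems in all dimensions. Recall that a \emph{Hanner polytope} is obtained from centered segments by repeatedly taking $\ell_1$- and $\ell_\infty$-sums. We count a point as a Hanner polytope of dimension $0$, with $\PP=1$.

\begin{known}[{\cite[Theorem 1.1]{O1}}]\label{thm:A}
If $K\subset\R^n$ is a convex body with $K=-K$, then $|K|\,|K^\circ|\ge4^n/n!$. Equality holds exactly for invertible linear images of Hanner polytopes.
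\end{known}

\begin{known}[{\cite[Theorem 1.1, Corollary 1.2]{O2}}]\label{thm:B}
Every convex body $K\subset\R^n$ satisfies $\PP(K)\ge(n+1)^{n+1}/(n!)^2$, with equality exactly for simplices. Moreover, if $\varphi:\R^n\to\R\cup\{\infty\}$ is convex and lower semicontinuous and $0<\int e^{-\varphi}<\infty$, then $\int e^{-\varphi}\int e^{-\varphi^*}\ge e^n$, where $\varphi^*$ is the Legendre transform.
\end{known}

The second assertion of Theorem \ref{thm:B} follows from the first by a result of Fradelizi and Meyer \cite{FM}.

We ask what happens between these two theorems. For $0\le d\le n-1$, let $\K^n_d$ be the class of convex bodies in $\R^n$ that are invariant under an affine involution whose fixed subspace has dimension $d$. In suitable coordinates the involution is $(t,u)\mapsto(t,-u)$ on $\R^d\times\R^{n-d}$. Thus the bodies in $\K^n_0$ are symmetric about a point, and those in $\K^n_1$ about a line. Iriyeh and Shibata \cite{IS2} posed the problem of minimizing $\PP$ among the bodies invariant under a given discrete subgroup of $O(n)$. The classes $\K^n_d$ correspond to the groups of order two.

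The \emph{join} of convex bodies $K_i\subset\R^{k_i}$ $(0\le i\le d)$ is
\[
K_0*\dots*K_d:=\Bigl\{(s_i,s_ix_i)_{0\le i\le d};\ x_i\in K_i,\ s_i\ge0,\ \textstyle\sum s_i=1\Bigr\}.
\]
It has dimension $n=d+\sum k_i$, and it belongs to $\K^n_d$ if $n>d$ and $K_i=-K_i$ for all $i$. By a \emph{balanced Hanner join} we mean an affine image of a join of Hanner polytopes whose dimensions $k_i$ differ by at most one. Its volume product, computed in Section \ref{sec:2}, is
\begin{equation}\label{eq:J}
J(n,d):=\frac{(n+1)^{n+1}}{(n!)^2}\prod_{i=0}^d\frac{4^{k_i}\,k_i!}{(k_i+1)^{k_i+1}},
\qquad \sum_{i=0}^dk_i=n-d,\quad|k_i-k_j|\le1 .
\end{equation}
We propose the following common extension of the two theorems.

\begin{conjecture}
Every $K\in\K^n_d$ satisfies $\PP(K)\ge J(n,d)$, with equality only for balanced Hanner joins with $d+1$ factors.
\end{conjecture}

For $d=0$ this is Theorem \ref{thm:A}. For $n\le2d+1$ all $k_i$ are $0$ or $1$, the join is a simplex, and the conjecture follows from Theorem \ref{thm:B}. Our main result concerns the range in between.

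\begin{theorem}\label{thm:main}
Let $1\le d\le n-1$ and $K\in\K^n_d$.
\begin{enumerate}
\item[\upshape(i)] If $d=1$, then
\[
\PP(K)\ge J(n,1).
\]
Equality holds if and only if $K$ is an affine image of the join of two Hanner polytopes of dimensions $\lfloor(n-1)/2\rfloor$ and $\lceil(n-1)/2\rceil$.
\item[\upshape(ii)] For every $d$ we have $\PP(K)\ge12^{-(d+1)/2}J(n,d)$.
\item[\upshape(iii)] If the fixed subspace meets $K$ in a simplex, then
$\PP(K)\ge e^{-2(d+1)^2/(n+1)}J(n,d)$.
\end{enumerate}
\end{theorem}

The first sharp constants not given by Theorems \ref{thm:A} and \ref{thm:B} are $J(4,1)=3125/486$, for the join of a segment and a square, and $J(5,1)=1024/225$, for the join of two squares. Part (i) contains the symmetric Mahler inequality, and in particular that of \cite{IS1}: for a centrally symmetric body $L$, apply it to $L*L$ and use \eqref{eq:mult} below. It is not a new proof of that inequality, since Theorem \ref{thm:A} is one of our tools.

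\begin{corollary}\label{cor}
The conjecture holds for all $d$ when $n\le5$, so the problem of \cite{IS2} is solved there for all groups of order two. For all $1\le d\le n-1$,
\[
\inf_{K\in\K^n_d}\PP(K)=\frac{4^n}{n!}\Bigl(\frac dn\Bigr)^{d/2}e^{O(d)},
\]
with an absolute implied constant.
\end{corollary}

We do not prove the conjecture for $2\le d\le(n-2)/2$; the first open case is $(n,d)=(6,2)$. Part (iii), whose hypothesis holds for the conjectured minimizers with their natural involutions, is asymptotically sharp when $d=o(\sqrt n)$.

Let us compare with earlier work. The Rogers--Shephard inequality for sections and projections \cite{RS}, applied to $K$ and $K^\circ$ and combined with Theorem \ref{thm:A}, gives for fixed $d$ a lower bound of order $n^{-d}4^n/n!$. By Corollary \ref{cor} the true order is $n^{-d/2}4^n/n!$. Bodies of revolution were treated by Meyer and Reisner \cite{MR} through a one variable inequality. Sharp bounds for other groups are due to Saint-Raymond \cite{SR}, Barthe and Fradelizi \cite{BF}, and Iriyeh and Shibata \cite{IS2,IS3}. An upper bound for bodies with centrally symmetric sections is studied in \cite{Ar}.

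\subsection{A reverse inequality for Steiner symmetrization}

Let $SK$ be the Steiner symmetral of $K$ in a hyperplane through $O$. Meyer and Pajor \cite{MP} showed that $|K^\circ|\le|(SK)^\circ|$ when $K=-K$. We find the best inequality in the opposite direction, with no symmetry assumption. Throughout the paper,
\[
p:=\Bigl\lfloor\frac{n+1}2\Bigr\rfloor,\qquad q:=\Bigl\lceil\frac{n+1}2\Bigr\rceil,\qquad
c_n:=\frac{4\,n!}{(p-1)!\,(q-1)!}\,\frac{p^pq^q}{(n+1)^{n+1}} .
\]
Thus $c_2=32/27$, $c_3=3/2$, $c_n\sim\sqrt{2n/\pi}$, and $c_nJ(n,1)=4^n/n!$.

\begin{theorem}\label{thm:steiner}
Let $n\ge2$ and let $K\subset\R^n$ be a convex body with $O\in\interior K$. Then
\[
|(SK)^\circ|\le c_n|K^\circ|,
\]
and $c_n$ is the best constant.
\end{theorem}

This yields Theorem \ref{thm:main}\,(i) under a weaker hypothesis. The body itself need not have any symmetry.

\begin{theorem}\label{thm:xray}
Let $n\ge2$ and let $K\subset\R^n$ be a convex body with a centrally symmetric Steiner symmetral. Then $\PP(K)\ge J(n,1)$, and equality holds if and only if $K$ is a balanced Hanner join with two factors.
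\end{theorem}

\subsection{Organization and method}

Section \ref{sec:2} recalls the description of $\PP$ by Laplace transforms of cones, following Klartag \cite{Kl}, and evaluates it on joins.

In Section \ref{sec:3} we prove Theorem \ref{thm:steiner}. We cut the cone over $K^\circ$ into simplicial cones by means of a linear program that also controls $(SK)^\circ$. On each piece the comparison becomes an inequality for two sums of independent exponential random variables. The integers $p$ and $q$ appear as the numbers of upper and lower facets of $K$ that generate an extremal piece.

Section \ref{sec:4} treats arbitrary $d$. Theorem \ref{thm:A} is applied once to a projection of $K$ and once to a family of sections. The two estimates involve the same unknown density, which cancels when they are multiplied.

Section \ref{sec:5} settles the equality case, and Appendix \ref{sec:A} contains the proof of Theorem \ref{thm:main}\,(iii).

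\section{Cones and joins}\label{sec:2}

For $\nu>0$ put $b(\nu):=\Gamma(\nu)e^\nu\nu^{-\nu}$. The function $\log b$ is strictly convex, because its second derivative is $\sum_{j\ge0}(\nu+j)^{-2}-1/\nu>0$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\sqrt{2\pi/\nu}\le b(\nu)\le\sqrt{2\pi/\nu}\;e^{1/(12\nu)} .
\end{equation}

A \emph{proper cone} is a closed convex cone that has interior points and contains no line. For such a cone $C$, put
\[
C^*:=\{y;\ x\cdot y\ge0\text{ for all }x\in C\},\qquad \chi_C(y):=\int_Ce^{-x\cdot y}\,dx .
\]
For a convex body $K\subset\R^n$ let $C=C(K):=\{(s,sx);\ s\ge0,\ x\in K\}$ and $y_0:=(1,O)$. If $r>0$ and $z\in\interior K$, integration over slices gives
\begin{equation}\label{eq:slices}
\chi_C(y_0)=n!\,|K|,\qquad\chi_{C^*}(r,rz)=n!\,r^{-n-1}|(K-z)^\circ| .
\end{equation}
Hence
\begin{equation}\label{eq:M}
\M(K):=n!\,b(n+1)\,\PP(K)=\min_{x\in\interior C}e^{x\cdot y_0}\chi_C(y_0)\chi_{C^*}(x),
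\end{equation}
and the minimum is attained at $x=(n+1)(1,z)$, where $z$ is the Santal\'o point.

The quantities $x\cdot y$ and $\chi_C(y)\chi_{C^*}(x)$ do not change when an invertible linear map acts on $C$ and $x$ and its inverse transpose acts on $y$. Any proper cone with a vector in the interior of its dual can be brought in this way to the form $(C(K),y_0)$. So by \eqref{eq:slices} and Theorem \ref{thm:B}, every proper cone $C_0\subset\R^m$ satisfies
\begin{equation}\label{eq:coneB}
\chi_{C_0}(y)\,\chi_{C_0^*}(x)\ge\Bigl(\frac m{x\cdot y}\Bigr)^m\qquad(x\in\interior C_0,\ y\in\interior C_0^*).
\end{equation}

The cone over a join is the product of the cones over its factors. Therefore the minimum in \eqref{eq:M} factorizes:
\begin{equation}\label{eq:mult}
\M(K_0*\dots*K_d)=\M(K_0)\cdots\M(K_d).
\end{equation}
A Hanner polytope of dimension $k$ has $\M=4^kb(k+1)$. With $\nu_i:=k_i+1$, the value of $\M$ on a balanced Hanner join is thus
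\begin{equation}\label{eq:MJ}
\M_{n,d}:=4^{n-d}\prod_{i=0}^db(\nu_i)=n!\,b(n+1)\,J(n,d),
\end{equation}
which confirms \eqref{eq:J}.

\begin{lemma}\label{lem:J}
Let $m=d+1$, and suppose that $\nu:=(n+1)/m\ge2$. Then
\[
\M_{n,d}\le4^{n-d}\Bigl(\frac{2\pi}\nu\,e^{3/(8\nu)}\Bigr)^{m/2}.
\]
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\nu\rfloor\ge2$. The $\nu_i$ belong to $\{\ell,\ell+1\}$ and have mean $\nu$. Hence
\[
\prod_i\nu_i^{-1/m}\le\frac1m\sum_i\frac1{\nu_i}=\frac{2\ell+1-\nu}{\ell(\ell+1)}
\le\frac1\nu\Bigl(1+\frac1{4\ell(\ell+1)}\Bigr)\le\frac{e^{1/(8\nu)}}\nu .
\]
Also $1/(12\nu_i)\le1/(8\nu)$, since $\nu\le3\ell/2$. Now apply \eqref{eq:stirling} to \eqref{eq:MJ}.
\end{proof}

\section{A sharp estimate for Steiner symmetrization}\label{sec:3}

\subsection{Preliminaries}

Until Section \ref{sec:3.4}, $K\subset\R^{n-1}\times\R$ is a polytope with $O\in\interior K$. Let $\Omega$ be its projection to $\R^{n-1}$. There are piecewise affine concave functions $g_+,g_-$ on $\Omega$ such that, with $g:=g_++g_-$,
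\begin{align*}
K&=\{(u,t);\ u\in\Omega,\ -g_-(u)\le t\le g_+(u)\},\\
SK&=\{(u,t);\ u\in\Omega,\ |t|\le g(u)/2\}.
\end{align*}

The letter $a$ will denote an affine function $a(u)=h-v\cdot u$ on $\R^{n-1}$, and $da=dh\,dv$. Consider the $(n+1)$-dimensional proper cone
\[
D:=\{(a,y);\ yt\le a(u)\text{ for all }(u,t)\in K\}.
\]
Its slice $a(O)=h>0$ is $hK^\circ$, so
\begin{equation}\label{eq:polar}
n!\,|K^\circ|=\int_De^{-a(O)}\,da\,dy .
\end{equation}

We have $(a,0)\in D$ exactly when $a\ge0$ on $\Omega$. For such $a$ put
\[
\lambda(a):=\max\{\lambda\ge0;\ a\ge\lambda g\text{ on }\Omega\}.
\]
The cone attached in the same way to $SK$ consists of the pairs $(a,y)$ with $(a,0)\in D$ and $|y|\le2\lambda(a)$. Therefore
\begin{equation}\label{eq:polarS}
n!\,|(SK)^\circ|=4\int_{(a,0)\in D}\lambda(a)\,e^{-a(O)}\,da .
\end{equation}

\subsection{A decomposition of $D$}

Write the facet inequalities of $K$ as $\epsilon_it\le a_i(u)$ with $\epsilon_i\in\{1,-1,0\}$, and call the index $i$ \emph{upper}, \emph{lower} or \emph{vertical} accordingly. Put $w_i:=(a_i,\epsilon_i)$ and $h_i:=a_i(O)>0$. The $w_i$ span the distinct extreme rays of $D$. For $w\in D$ define
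\[
\omega(w):=\max\Bigl\{\sum_i|\epsilon_i|\alpha_i;\ \alpha_i\ge0,\ \sum_i\alpha_iw_i=w\Bigr\}.
\]
Since all $h_i$ are positive, the maximum is taken over a compact set. The function $\omega$ is positively homogeneous and superadditive, hence concave, and $\omega(a,y)\ge|y|$.

\begin{lemma}\label{lem:sandwich}
If $(a,0)\in D$, then $2\lambda(a)\le\omega(a,0)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(a)$. On $\Omega$, the concave function $\lambda g_+$ lies below the convex function $a-\lambda g_-$. A hyperplane separating the hypograph of the first from the epigraph of the second is not vertical, because $\Omega$ has interior points. So there is an affine function $a'$ with $\lambda g_+\le a'\le a-\lambda g_-$ on $\Omega$. This says that $(a',\lambda)$ and $(a-a',-\lambda)$ belong to $D$. Hence
$\omega(a,0)\ge\omega(a',\lambda)+\omega(a-a',-\lambda)\ge2\lambda$.
\end{proof}

The next lemma is the basis decomposition of linear programming \cite{WW}.

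\begin{lemma}\label{lem:basis}
The cone $D$ is a finite union of cones $D_I=\pos\{w_i;\ i\in I\}$ with disjoint interiors, where each $(w_i)_{i\in I}$ is a basis of $\R^{n+1}$ and
\[
\omega\Bigl(\sum_{i\in I}\alpha_iw_i\Bigr)=\sum_{i\in I}|\epsilon_i|\alpha_i\qquad(\alpha_i\ge0).
\]
\end{lemma}

\begin{proof}
The hypograph of $\omega$ is the polyhedral cone generated by the vectors $(w_i,|\epsilon_i|)$ and $(0,-1)$. The graph of $\omega$ is the union of the facets of this cone that do not contain $(0,-1)$, and each of them is generated by some of the $(w_i,|\epsilon_i|)$. Triangulate these facets without adding new rays, and project to $D$.
\end{proof}

For each piece put
\[
V_I:=\int_{D_I}e^{-a(O)}\,da\,dy,\qquad V_I':=2\int_{(a,0)\in D_I}\omega(a,0)\,e^{-a(O)}\,da .
\]
By \eqref{eq:polar}, \eqref{eq:polarS} and the two lemmas,
\begin{equation}\label{eq:sum}
n!\,|K^\circ|=\sum_IV_I,\qquad n!\,|(SK)^\circ|\le\sum_IV_I' .
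\end{equation}

\subsection{A volume estimate for one piece}

For positive integers $j,l$ put
\[
\mu(j,l):=\frac{b(j+l)}{b(j)\,b(l)}=\frac{\Gamma(j+l)}{\Gamma(j)\Gamma(l)}\,\frac{j^jl^l}{(j+l)^{j+l}} .
\]

\begin{lemma}\label{lem:exp}
Let $f_+$ be the density of a sum of $j\ge1$ independent exponential random variables, and $f_-$ that of a sum of $l\ge1$ such variables, with arbitrary positive rates. Then
\[
\int_0^\infty s\,f_+(s)f_-(s)\,ds\le\mu(j,l).
\]
Equality holds if and only if the first $j$ rates have a common value $h_+$, the other $l$ rates have a common value $h_-$, and $h_+/h_-=j/l$.
\end{lemma}

\begin{proof}
Write the first sum as $\sum_{i=1}^jE_i/h_i$, with $E_i$ independent exponential variables of rate one. The variable $G=\sum E_i$ has density $s^{j-1}e^{-s}/\Gamma(j)$ and is independent of the vector $(E_i/G)_i$, which is uniform on the standard simplex. So the sum equals $G/U_+$, where $1/U_+:=\sum(E_i/G)/h_i$ is independent of $G$. Hence
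\[
f_+(s)=\frac{s^{j-1}}{\Gamma(j)}\,\E\bigl[U_+^je^{-U_+s}\bigr].
\]
The same formula holds for $f_-$, with $l$ in place of $j$ and a variable $U_-$ that we take independent of $U_+$. It follows that
\[
\int_0^\infty sf_+f_-\,ds=\frac{\Gamma(j+l)}{\Gamma(j)\Gamma(l)}\,\E\frac{U_+^jU_-^l}{(U_++U_-)^{j+l}}\le\mu(j,l),
\]
because $\theta^j(1-\theta)^l$ has its only maximum on $[0,1]$ at $\theta=j/(j+l)$. Equality means that $U_+/U_-=j/l$ almost surely. By independence, both $U_\pm$ are then constant. Finally, $U_+$ is constant exactly when all the $h_i$ agree, and then it equals their common value; likewise for $U_-$.
\end{proof}

\begin{proposition}\label{prop:piece}
For every $I$ we have $V_I'\le c_nV_I$. Suppose that equality holds, and that $I$ has $j$ upper and $l$ lower indices. Then $\{j,l\}=\{p,q\}$, so $I$ has no vertical index. Moreover, $h_i$ takes a single value $h_+$ on the upper indices in $I$ and a single value $h_-$ on the lower ones, and $h_+/h_-=j/l$.
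\end{proposition}

\begin{proof}
Write the points of $D_I$ as $(a,y)=\sum_{i\in I}\alpha_iw_i$. Let $A_+$ and $A_-$ be the sums of the $\alpha_i$ over the upper and the lower indices. Then $y=A_+-A_-$ and $\omega=A_++A_-$. If $j=0$ or $l=0$, then $\omega$ vanishes on $D_I\cap\{y=0\}$, so $V_I'=0<c_nV_I$.

Let $j,l\ge1$. Since $a(O)=\sum h_i\alpha_i$,
\[
e^{-a(O)}\,da\,dy=V_I\prod_{i\in I}h_ie^{-h_i\alpha_i}\,d\alpha_i .
\]
After division by $V_I$, the $\alpha_i$ are thus independent exponential variables with rates $h_i$. Let $f_\pm$ be the densities of $A_\pm$, taken continuous on $(0,\infty)$. We integrate over the hyperplane $y=0$ by first integrating over the sets $A_+=A_-=s$, on which $\omega=2s$. With Lemma \ref{lem:exp} this gives
\[
V_I'=4V_I\int_0^\infty sf_+(s)f_-(s)\,ds\le4\mu(j,l)\,V_I .
\]
As $\log b$ is strictly convex, $\mu$ is strictly increasing in each variable, and for fixed $j+l$ it is largest exactly when $|j-l|\le1$. Since $j+l\le n+1$, we get $4\mu(j,l)\le4\mu(p,q)=c_n$, with equality only if $\{j,l\}=\{p,q\}$. The remaining conditions come from Lemma \ref{lem:exp}.
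\end{proof}

\subsection{Proof of Theorems \ref{thm:steiner} and \ref{thm:xray} (inequality part)}\label{sec:3.4}

For polytopes, $|(SK)^\circ|\le c_n|K^\circ|$ follows from \eqref{eq:sum} and Proposition \ref{prop:piece}. For a general body $K$ and $\varepsilon>0$, choose a polytope $K'$ with $K\subset K'\subset(1+\varepsilon)K$. Then $SK\subset SK'\subset(1+\varepsilon)SK$, and we let $\varepsilon\to0$.

Now suppose that $K$ has a centrally symmetric Steiner symmetral. This property is unaffected by translations, so we may put the Santal\'o point of $K$ at $O$ and take the hyperplane through $O$. Since $|SK|=|K|$, Theorem \ref{thm:A} gives
\begin{equation}\label{eq:chain}
\PP(K)=|K|\,|K^\circ|\ge\frac{|SK|\,|(SK)^\circ|}{c_n}\ge\frac{\PP(SK)}{c_n}\ge\frac{4^n}{n!\,c_n}=J(n,1).
\end{equation}

If $K$ is invariant under $(u,t)\mapsto(-u,t)$, then $SK=-SK$. So Theorem \ref{thm:main}\,(i) is a special case of Theorem \ref{thm:xray}. For a balanced Hanner join with two factors the two ends of \eqref{eq:chain} agree. Hence the first inequality is an equality for this body, and $c_n$ cannot be lowered. \qed

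\section{The general case}\label{sec:4}

\subsection{Setting}\label{sec:4.1}

Let $k\ge1$, and let $C\subset\R^m\times\R^k$ be a proper cone invariant under $(x,u)\mapsto(x,-u)$. Its section $C_0$ by $\R^m$ is a proper cone and coincides with its projection to $\R^m$. The dual cone $C^*$ has the same invariance, and its section is $C_0^*$. Put
\[
V(x):=|\{u;\ (x,u)\in C\}|,\qquad W(y):=|\{v;\ (y,v)\in C^*\}| .
\]
These functions are upper semicontinuous, homogeneous of degree $k$, and log-concave by the Brunn--Minkowski inequality. They are positive on $\interior C_0$ and $\interior C_0^*$, respectively. For a function $f\ge0$ on $\R^m$ we write $\hat f(\xi):=\int f(x)e^{-x\cdot\xi}dx$. Thus $\hat V(y)=\chi_C(y,O)$ and $\hat W(x)=\chi_{C^*}(x,O)$.

The following lemma combines Theorem \ref{thm:A} with the argument of Rogers and Shephard \cite{RS}, written for cones.

\begin{lemma}\label{lem:basic}
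For $x\in\interior C_0$ and $y\in\interior C_0^*$,
\[
\hat V(y)\,W(y)\ge4^k\chi_{C_0}(y),\qquad V(x)\,\hat W(x)\ge4^k\chi_{C_0^*}(x).
\]
\end{lemma}

\begin{proof}
By the symmetry, $(y,O)\in\interior C^*$, and $\R^m$ meets $\interior C$. Hence the sets $C_u:=\{\xi;\ (\xi,u)\in C\}$ are nonempty, and
\[
\|u\|:=\min\{\xi\cdot y;\ \xi\in C_u\}
\]
is a norm on $\R^k$. Let $L$ be its unit ball. If the minimum is attained at $\xi(u)$, then $C_u\supset\xi(u)+C_0$. Therefore
\[
\hat V(y)=\int_{\R^k}\int_{C_u}e^{-\xi\cdot y}\,d\xi\,du\ge\chi_{C_0}(y)\int_{\R^k}e^{-\|u\|}\,du=\chi_{C_0}(y)\,k!\,|L| .
\]
On the other hand, $(y,v)\in C^*$ means that $\|u\|+u\cdot v\ge0$ for all $u$, that is, $v\in L^\circ$. So $W(y)=|L^\circ|$, and Theorem \ref{thm:A} gives the first inequality. The second is the first applied to $C^*$.
\end{proof}

\subsection{An inequality for Laplace transforms}

Integrals of reciprocal Laplace transforms, as in the next lemma, also occur in Nazarov's proof of the Bourgain--Milman theorem \cite{Na}.

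\begin{lemma}\label{lem:laplace}
Let $f$ be an upper semicontinuous log-concave probability density on $\R^m$. For all $y_0,y_1\in\R^m$,
\[
\int_{\R^m}\frac{e^{-\xi\cdot y_1}}{\hat f(\xi)}\,d\xi\ge\Bigl(\frac e4\Bigr)^mf(y_0),
\]
where $1/\infty=0$.
\end{lemma}

\begin{proof}
Translating $f$ and $y_0$, we may assume that $y_1=O$. We may also assume that $f(y_0)>0$. Write $f=e^{-2\varphi}$. Integration of $\sqrt{f(y)f(y_0)}\le f((y+y_0)/2)$ gives
\[
Z:=\int e^{-\varphi}\le2^mf(y_0)^{-1/2}.
\]
Since $-\xi\cdot y-\varphi(y)\le\varphi^*(-\xi)$, we have $\hat f(\xi)\le Ze^{\varphi^*(-\xi)}$. By Theorem \ref{thm:B},
\[
\int\frac{d\xi}{\hat f(\xi)}\ge\frac1Z\int e^{-\varphi^*}\ge\frac{e^m}{Z^2}\ge\Bigl(\frac e4\Bigr)^mf(y_0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(ii) and Corollary \ref{cor}}\label{sec:4.3}

Let $K\in\K^n_d$, and put $m=d+1$, $k=n-d$, $\nu=(n+1)/m$. If $\nu\le2$, Theorem \ref{thm:B} gives $\PP(K)\ge J(n,d)$. So let $\nu>2$.

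In suitable coordinates $C=C(K)$ is as in Section \ref{sec:4.1}. The Santal\'o point of $K$ lies in the fixed subspace. Hence by \eqref{eq:M} there are $x_0\in\interior C_0$ and $y_0\in\interior C_0^*$ with
\begin{equation}\label{eq:santalo}
x_0\cdot y_0=m\nu,\qquad\M(K)=e^{x_0\cdot y_0}\,\hat V(y_0)\,\hat W(x_0).
\end{equation}

Consider the log-concave probability density $f(y):=W(y)e^{-x_0\cdot y}/\hat W(x_0)$. It satisfies $f(y_0)>0$ and $\hat f(x-x_0)=\hat W(x)/\hat W(x_0)$. The first inequality of Lemma \ref{lem:basic}, at the point $y_0$, reads
\begin{equation}\label{eq:first}
\M(K)\,f(y_0)\ge4^k\chi_{C_0}(y_0).
\end{equation}
The second inequality, at all points of $\interior C_0$, gives
\begin{equation}\label{eq:second}
\M(K)=\hat W(x_0)\int_{C_0}V(x)\,e^{-(x-x_0)\cdot y_0}dx
\ge4^k\int_{\interior C_0}\chi_{C_0^*}(x)\,\frac{e^{-(x-x_0)\cdot y_0}}{\hat f(x-x_0)}\,dx .
\end{equation}
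By \eqref{eq:coneB} and the inequality $r\le e^{r-1}$ with $r=x\cdot y_0/(m\nu)$,
\[
\chi_{C_0}(y_0)\,\chi_{C_0^*}(x)\ge\nu^{-m}e^{-(x-x_0)\cdot y_0/\nu}.
\]
If $x\notin C_0$, then $x\cdot y<0$ on an open subcone of $C_0^*$, so $\hat f(x-x_0)=\infty$. We may therefore multiply \eqref{eq:first} by \eqref{eq:second}, insert the last estimate, and extend the integral to $\R^m$. Lemma \ref{lem:laplace} with $y_1=(1+1/\nu)y_0$ yields
\[
\M(K)^2f(y_0)\ge\frac{16^k}{\nu^m}\int_{\R^m}\frac{e^{-\xi\cdot y_1}}{\hat f(\xi)}\,d\xi\ge16^k\Bigl(\frac e{4\nu}\Bigr)^mf(y_0).
\]
Thus $\M(K)\ge4^k(e/(4\nu))^{m/2}$. By Lemma \ref{lem:J},
\[
\frac{J(n,d)}{\PP(K)}=\frac{\M_{n,d}}{\M(K)}\le\bigl(8\pi e^{-13/16}\bigr)^{m/2}<12^{m/2},
\]
which proves Theorem \ref{thm:main}\,(ii).

For all $1\le d\le n-1$ we have $\nu/2\le\nu_i\le2\nu$, so \eqref{eq:stirling} and \eqref{eq:MJ} give
\[
4^{-n}n!\,J(n,d)=\nu^{-m/2}(m\nu)^{1/2}e^{O(d)}=(d/n)^{d/2}e^{O(d)} .
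\]
This proves the second assertion of Corollary \ref{cor}. The first follows from Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:main}\,(i), since $n\le5$ implies $d\le1$ or $n\le2d+1$. \qed

\section{The equality case}\label{sec:5}

We return to the notation of Section \ref{sec:3}, and denote the support function of a set $P$ by $\sigma_P$.

\begin{proposition}\label{prop:equality}
Let $K$ be a polytope with $O\in\interior K$ and $|(SK)^\circ|=c_n|K^\circ|$. Then there are numbers $h_\pm>0$ and polytopes $P_\pm\subset\R^{n-1}$ with $\{\dim P_+,\dim P_-\}=\{p-1,q-1\}$ such that
\begin{equation}\label{eq:shape}
K=\{(u,t);\ \sigma_{P_-}(u)-h_-\le t\le h_+-\sigma_{P_+}(u)\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:sum}, equality holds in Proposition \ref{prop:piece} for every $I$. Each $w_i$ lies in some $D_I$ and spans an extreme ray of $D$, so each index $i$ belongs to some $I$. In particular, $K$ has no vertical facet.

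Fix $I$, with the numbers $j,l,h_+,h_-$ of Proposition \ref{prop:piece}. The linear function
\[
\Lambda(a,y):=\frac{2a(O)-(h_+-h_-)\,y}{h_++h_-}
\]
equals $1$ at $w_i$ for every $i\in I$. So it agrees with $\omega$ on $D_I$. As $\omega$ is concave and $D_I$ has interior points, $\Lambda\ge\omega$ on $D$. Hence $\Lambda(w_i)\ge1$ for all $i$, which means that $h_i\ge h_+$ for every upper index and $h_i\ge h_-$ for every lower index.

Thus $h_+$ and $h_-$ are the minima of $h_i$ over all upper and all lower indices, and they do not depend on $I$. Since every index belongs to some $I$, we get $h_i=h_+$ for all upper and $h_i=h_-$ for all lower indices. The pair $(j,l)$ does not depend on $I$ either, because $j/l=h_+/h_-$ and $j+l=n+1$.

Write $a_i(u)=h_i-v_i\cdot u$, and put
\[
P_+:=\conv\{v_i;\ i\text{ upper}\},\qquad P_-:=\conv\{v_i;\ i\text{ lower}\}.
\]
Then \eqref{eq:shape} holds. The linear function $a(O)-h_+y$ vanishes at the upper $w_i$ and is positive at the lower ones. So the upper $w_i$ generate a face $F$ of $D$, and $\dim F=\dim P_++1$. This face is the union of the finitely many cones $F\cap D_I$, each of which has dimension $j$. Hence $\dim P_+=j-1$. In the same way $\dim P_-=l-1$.
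\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:xray} and \ref{thm:main}\,\textup{(i)} (equality part)]
Balanced Hanner joins give equality by \eqref{eq:MJ}. Conversely, suppose that $\PP(K)=J(n,1)$, with $K$ placed as in \eqref{eq:chain}. Then all the inequalities in \eqref{eq:chain} are equalities. The second shows that $O$ is the Santal\'o point of $SK$, so $SK=-SK$. The third shows, by Theorem \ref{thm:A}, that $SK$ is a polytope.

It follows that $\Omega$ is a finite union of polytopes on each of which $g=g_++g_-$ is affine. On such a polytope the concave functions $g_+$ and $g_-$ are also convex, hence affine. Thus $K$ is a polytope, and Proposition \ref{prop:equality} applies.

By \eqref{eq:shape}, $\Omega=\{u;\ \sigma_{P_++P_-}(u)\le h_++h_-\}$. This set is bounded and symmetric about $O$, so $P_++P_-$ has dimension $n-1$ and is symmetric about $O$. Since $\dim P_++\dim P_-=n-1$, the linear subspaces $E_\pm$ parallel to the affine hulls of $P_\pm$ satisfy $\R^{n-1}=E_+\oplus E_-$.

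Choose $e_\pm\in E_\pm$ with $P_+\subset E_++e_-$ and $P_-\subset E_-+e_+$, and put $v=e_+-e_-$. The shear $(u,t)\mapsto(u,t-v\cdot u)$ replaces $P_+,P_-$ by $P_++v\subset E_+$ and $P_--v\subset E_-$, and leaves their sum unchanged. Projecting the sum to $E_+$ and $E_-$, we see that the new polytopes $P_\pm$ are symmetric about $O$. After a linear change of the variable $u$, the $E_\pm$ are complementary coordinate subspaces, and \eqref{eq:shape} becomes
\[
K=\{(u_+,u_-,t);\ -h_-\le t\le h_+,\ u_+\in(h_+-t)P_+^\circ,\ u_-\in(h_-+t)P_-^\circ\},
\]
where the polars are taken in $E_\pm$. This is an affine image of $P_+^\circ*P_-^\circ$. By \eqref{eq:mult},
\[
\M(P_+^\circ)\,\M(P_-^\circ)=\M_{n,1}=4^{p-1}b(p)\cdot4^{q-1}b(q).
\]
So each factor of positive dimension gives equality in Theorem \ref{thm:A}, and both factors are linear images of Hanner polytopes.
\end{proof}

\appendix

\section{The case where the fixed section is a simplex}\label{sec:A}

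We prove Theorem \ref{thm:main}\,(iii), keeping the notation of Section \ref{sec:4.3}. Again we may assume that $\nu>2$. The cone $C_0$ is now simplicial. So we can choose coordinates in \eqref{eq:santalo} such that
\[
C_0=C_0^*=\R_+^m,\qquad x_0=(1,\dots,1),\qquad y_0=(\eta_1,\dots,\eta_m),\qquad\textstyle\sum_j\eta_j=m\nu .
\]

Put $r=\lceil\nu\rceil+1$ and $l=r+1$. We attach $m$ cubes to the fibers of $C$:
\[
C':=\{(x,u,z_1,\dots,z_m);\ (x,u)\in C,\ z_j\in\R^l,\ \|z_j\|_\infty\le x_j\}\subset\R^m\times\R^{k+ml}.
\]
This cone is of the type considered in Section \ref{sec:4.1}, with the same $C_0$. A point $(y,v,\zeta_1,\dots,\zeta_m)$ lies in its dual exactly when $\bigl((y_j-\|\zeta_j\|_1)_j,v\bigr)\in C^*$. Hence the functions $V',W'$ belonging to $C'$ satisfy
\[
V'(x)=V(x)\prod_j(2x_j)^l,\qquad\widehat{W'}(x_0)=2^{ml}\,\hat W(x_0).
\]
Since $\int_0^\infty s^{l-1}e^{-sx_j}ds=\Gamma(l)x_j^{-l}$, it follows that
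\begin{align*}
2^{ml}\,\hat V(y_0)&=\int_{\R_+^m}\widehat{V'}(y_0+s)\prod_j\frac{s_j^{l-1}}{\Gamma(l)}\,ds,\\
2^{ml}e^{x_0\cdot y_0}\,\hat W(x_0)&\ge\int_{\R_+^m}W'(y_0+s)\prod_je^{-s_j}\,ds .
\end{align*}
Lemma \ref{lem:basic} for $C'$ gives $\widehat{V'}(y)W'(y)\ge4^{k+ml}/\prod_jy_j$. Therefore, by the Cauchy--Schwarz inequality,
\[
\M(K)\ge4^k\prod_{j=1}^m\frac1{\Gamma(l)}\biggl(\int_0^\infty\frac{s^{(l-1)/2}e^{-s/2}}{\sqrt{\eta_j+s}}\,ds\biggr)^2 .
\]

The weight $s^{(l-1)/2}e^{-s/2}$ has mass $2^{(l+1)/2}\Gamma(\frac{l+1}2)$ and mean $l+1$. By Jensen's inequality, the duplication formula and the log-convexity of $\Gamma$, the $j$-th factor is at least
\[
\frac{2^{l+1}\Gamma(\frac{l+1}2)^2}{\Gamma(l)\,(\eta_j+l+1)}
=\frac{4\sqrt\pi\,\Gamma(\frac{l+1}2)}{\Gamma(\frac l2)\,(\eta_j+l+1)}
\ge\frac{\sqrt{8\pi r}}{\eta_j+r+2}.
\]
We have $\prod_j(\eta_j+r+2)\le(\nu+r+2)^m$. Also, since $|\nu+2-r|\le1$ and $r\ge2$,
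\[
(\nu+r+2)^2\le4r(\nu+2)+1\le4r(\nu+17/8).
\]
Thus $\M(K)\ge4^k\bigl(2\pi/(\nu+17/8)\bigr)^{m/2}$, and Lemma \ref{lem:J} yields
\[
\frac{J(n,d)}{\PP(K)}\le\Bigl(\Bigl(1+\frac{17}{8\nu}\Bigr)e^{3/(8\nu)}\Bigr)^{m/2}\le e^{5m/(4\nu)}\le e^{2(d+1)^2/(n+1)} .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
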